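\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bbm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\mathbbm k}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ulx}{\boldsymbol{x}}
\newcommand{\px}[1]{\kk\langle #1\rangle}
\newcommand{\rx}[1]{\kk(\!\langle #1\rangle\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
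\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On skew subfields of free skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper a polarized abelian variety is attached to a class of skew subfields of a free skew field, and it is shown that the Jacobian of every curve arises in this way. For each hyperelliptic curve of genus at least two we obtain an involution of the free skew field on two generators whose skew field of invariants determines the curve and is not a coproduct of function fields of curves. This gives a negative answer to a question of Derksen and Vol\v{c}i\v{c} on the structure of skew subfields of free skew fields.
\end{abstract}

\maketitle

\section{Introduction}

The free skew field of noncommutative rational functions \cite{Ami,Coh,KVV} is a counterpart both of a free group and of a rational function field. The theorems of Nielsen--Schreier and L\"uroth therefore suggest the \emph{free L\"uroth problem}: is every skew subfield of a free skew field again free \cite[pp.~183, 206]{Sch}? There was good evidence for this. Two elements either commute or generate a free skew field \cite[Theorem 11.10]{Sch}, and in characteristic $0$ the invariants of a finite linear group form a free skew field; see \cite{KPPV} for the first cases and \cite{DV} for the general one.

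The problem was recently solved in the negative by Harm Derksen and Jurij Vol\v{c}i\v{c} \cite{DV}. They found a nonlinear involution whose invariants are not free, and showed that function fields of curves of genus one embed into a free skew field. Curves thus have to be admitted as building blocks, and \cite[Question 5.4(b)]{DV} asks whether they suffice: is every skew subfield of a free skew field a coproduct of function fields of curves? A positive answer would be a structure theorem in the manner of Kurosh.

The main results of this paper show that the answer is negative. One step has a parallel in the description of domains in \cite{Vol}. The singularities of a noncommutative rational function lie in the singular set of one linear pencil. Hence, on a block triangular tuple with diagonal blocks $\Xi'$ and $\Xi''$, its denominator has the form $p_1(\Xi')p_2(\Xi'')$; see \cite[Lemmas 3.2 and 3.4]{Vol}. We build an invariant from block triangular tuples. The possible off-diagonal blocks form a vector bundle over pairs of matrix points of a skew field. A rational change of generators only removes divisors of the form $p_1p_2=0$, so the part of the determinant of this bundle that does not split is intrinsic. It is a polarization of an abelian variety, which we call the \emph{Jacobian} of the skew field (Definition \ref{d:jac}). Its role is modeled on that of the intermediate Jacobian in the work of Clemens and Griffiths \cite{CG}. In Theorem \ref{t:inv} and Remark \ref{r:field} we prove the following, over any field $\kk$ of characteristic $0$.

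{\it Let $f\in\kk[x]$ be squarefree of degree at least $5$. Then $x\mapsto y^{-1}xy$, $y\mapsto y^{-1}f(x)$ defines an involution of the free skew field $\rx{x,y}$, and its skew field of invariants is not a coproduct of function fields of curves.}

The counterexample thus has index two in a free skew field. Besides the Jacobian, the proof requires an auxiliary bound on the genus of the factors of a coproduct, which we establish in Subsection \ref{ss:32}. For algebraically closed $\kk$ we also show that skew subfields are at least as varied as curves.

{\it The Jacobian of every smooth projective curve is the Jacobian of a finitely generated skew subfield of $\rx{x,y}$. This skew field determines the curve, and for genus at least $2$ it is not a coproduct of function fields of curves.}

See Theorem \ref{t:all} for the proof. Finally, Example \ref{ex:pol} illustrates the use of the polarization.

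\section{Localizations, derivations and charts}

In this section we collect the facts on localizations that we need and introduce charts of a skew field. Then we present the involution and find a chart for its invariants.

\subsection{Free skew fields and coproducts}\label{ss:21}

Except in Remark \ref{r:field}, $\kk$ is an algebraically closed field of characteristic $0$. Algebras, homomorphisms, derivations, tensor products and ring coproducts $A*B$ are taken over $\kk$. Curves are smooth and irreducible.

If $\Sigma$ is a set of maps between finitely generated projective $A$-modules, then $A_\Sigma$ denotes the {\bf universal localization} of $A$ at $\Sigma$; see \cite[Chapter 4]{Sch}. It is the direct limit of the {\bf finite localizations} $A_{\Sigma_0}$, where $\Sigma_0\subseteq\Sigma$ is finite. These are finitely presented if $A$ is. Inverting further square matrices over $A_\Sigma$ again gives a universal localization of $A$.

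Let $\ulx=(x_1,\dots,x_g)$. The {\bf free skew field} $D=\rx{\ulx}$ is the universal localization of $\px{\ulx}$ at all full matrices. A square matrix over $\px{\ulx}$ is full if and only if it is invertible at some tuple of matrices over $\kk$ \cite{Ami,Coh,KVV}. Applying this to a direct sum of full matrices, we see that every finite localization of $\px{\ulx}$ at full matrices has a nonzero finite-dimensional representation. Consequently,
\begin{equation}\label{e:point}
\parbox{0.85\textwidth}{\it a finitely presented algebra with a homomorphism to $\opm_j(D)$ has a nonzero finite-dimensional representation,}
\end{equation}
because the homomorphism lifts to matrices over such a finite localization.

The {\bf coproduct} of skew fields $K_i$ is the universal skew field of fractions of their ring coproduct, that is, its universal localization at all full matrices \cite[Section 5.3]{Coh}.

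\subsection{Derivations and charts}\label{ss:22}

For a finitely presented algebra $A$ let $\Rep_nA$ be the affine scheme of homomorphisms $A\to\opm_n(\kk)$. For $Z,Z'\in\Rep_nA$ let $\Der_A(Z,Z')$ be the space of linear maps $\delta\colon A\to\opm_n(\kk)$ for which
\begin{equation}\label{e:tri}
\begin{pmatrix}Z&\delta\\0&Z'\end{pmatrix}
\end{equation}
is a representation of $A$. These are the derivations into $\opm_n(\kk)$, regarded as a bimodule through $Z$ and $Z'$. Derivations of $A$ correspond to bimodule maps on $\Omega_A=\ker(A\otimes A\to A)$.

We call $A$ {\bf smooth} if it is finitely presented and $\Omega_A$ is a projective bimodule \cite{CQ,KR}. Then $A$ is hereditary, $\Rep_nA$ is smooth, and the spaces $\Der_A(Z,Z')$ are the fibers of a vector bundle $\cD_A$ on $\Rep_nA\times\Rep_nA$. Finite-dimensional semisimple algebras and coordinate rings $\cO(C)$ of affine curves are smooth, and so are matrix algebras over smooth algebras. Finite coproducts of smooth algebras are smooth too, since $\Omega_{A*B}$ is the direct sum of the bimodules induced from $\Omega_A$ and $\Omega_B$.

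The next lemma resembles the splitting of denominators from \cite{Vol}.

\begin{lem}\label{l:split}
Let $A$ be smooth and $\Sigma$ finite. Then $A_\Sigma$ is smooth, $U=\Rep_nA_\Sigma$ is open in $\Rep_nA$, and $\cD_{A_\Sigma}$ is the restriction of $\cD_A$ to $U\times U$.
\end{lem}

\begin{proof}
A representation of $A$ extends to $A_\Sigma$ exactly when it makes the members of $\Sigma$ invertible. This is an open condition, and the extension is unique. At \eqref{e:tri} the members of $\Sigma$ become block triangular. If $Z,Z'\in U$, they are therefore invertible for every $\delta$, with block triangular inverses. Thus $\Der_{A_\Sigma}(Z,Z')=\Der_A(Z,Z')$. In the same way, every derivation from $A$ to an $A_\Sigma$-bimodule extends uniquely to $A_\Sigma$. Hence $\Omega_{A_\Sigma}$ is induced from $\Omega_A$, and so it is projective.
\end{proof}

The statement about extending derivations holds for infinite $\Sigma$ as well, with the same proof.

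\begin{defn}\label{d:chart}
A {\bf chart} of a skew field $L$ is a homomorphism $A\to\opm_m(L)$, for some $m\in\N$, which is a universal localization of a smooth algebra $A$. The chart is {\bf standard} if
\begin{equation}\label{e:std}
A=\cO(C_1)*\cdots*\cO(C_r)*S
\end{equation}
for affine curves $C_i$ and a finite-dimensional semisimple algebra $S$.
\end{defn}

\begin{lem}\label{l:coprod}
A skew field with a chart is finitely generated. If a finitely generated skew field $L$ is a coproduct of function fields $\kk(C_i)$ of affine curves, then there are only finitely many factors and $\cO(C_1)*\cdots*\cO(C_r)\to L$ is a standard chart.
\end{lem}

\begin{proof}
Let $A\to\opm_m(L)$ be a chart, and let $L'\subseteq L$ be the skew subfield generated by the entries of the images of finitely many generators of $A$. A map between finitely generated projective $\opm_m(L')$-modules is invertible as soon as it is invertible over $\opm_m(L)$. By the universal property, the identity of $\opm_m(L)$ factors through $\opm_m(L')$. Thus $L'=L$.

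Now let $L$ be a finitely generated coproduct. It is a universal localization of the ring coproduct of the $\cO(C_i)$, and it is generated by finitely many factors. Suppose there is another factor. Then there is a derivation $L\to L\otimes L$ that is given by $a\mapsto a\otimes1-1\otimes a$ on this factor and vanishes on all the others. It is nonzero, yet it vanishes on generators of $L$, a contradiction.
\end{proof}

\subsection{An involution}\label{ss:23}

Let $D=\rx{x,y}$ and let $f\in\kk[x]$ be squarefree and nonconstant. On $B=\px{x,y,y^{-1},f(x)^{-1}}$ define
$$\sigma(x)=y^{-1}xy,\qquad \sigma(y)=y^{-1}f(x).$$
Both $\sigma(y)$ and $\sigma(f(x))=y^{-1}f(x)y$ are units, so $\sigma$ is an endomorphism of $B$. Moreover,
$$\sigma^2(x)=f(x)^{-1}xf(x)=x,\qquad \sigma^2(y)=f(x)^{-1}y\cdot y^{-1}f(x)y=y.$$
Thus $\sigma$ acts on the irreducible varieties $\Rep_nB$ and preserves the set of matrices over $B$ that are invertible at some matrix point. Since $D$ is the localization of $B$ at this set, $\sigma$ extends to an involution of $D$. Let $L_f$ be its skew field of invariants, and let $\Gamma_f$ be the projective model of the affine curve
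$$C_f=\{(x,z)\colon z^2=f(x),\ z\neq0\}.$$

The involution $\sigma$ lifts the de Jonqui\`eres involution $(x,y)\mapsto(x,f(x)/y)$. Lifts of plane Cremona transformations were studied by Usnich \cite{Usn}, and the use of nonlinear involutions for the free L\"uroth problem is due to \cite{DV}.

\begin{prop}\label{p:chart}
The skew field $L_f$ has a standard chart $\cO(C_f)*\kk[\Z_2]\to\opm_2(L_f)$.
\end{prop}

\begin{proof}
Let $B\rtimes\Z_2$ be the skew group algebra, generated by $B$ and $s$ subject to $s^2=1$ and $sbs=\sigma(b)$. Put $z=ys$. In terms of the generators $x,z^{\pm1},s$, the relations $sxs=y^{-1}xy$ and $sys=y^{-1}f(x)$ read $xz=zx$ and $z^2=f(x)$. Hence
$$B\rtimes\Z_2=\cO(C_f)*\kk[\Z_2].$$
The set of matrices over $B$ that become invertible over $D$ is stable under $\sigma$, so $D\rtimes\Z_2$ is the universal localization of $B\rtimes\Z_2$ at this set.

Let $e=\frac12(1+s)$ and $u=x-\sigma(x)\neq0$. Then $ueu^{-1}=1-e$, so $D\rtimes\Z_2$ is the algebra of $2\times2$ matrices over $e(D\rtimes\Z_2)e$. Since $eae=\frac12(a+\sigma(a))e$ for $a\in D$, this corner is $L_fe\cong L_f$.
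\end{proof}

\section{Main results}

In this section we define the Jacobian of a skew field with a standard chart and show that it does not depend on the chart. Next we determine which Jacobians a coproduct inside a free skew field can have. Theorems \ref{t:inv} and \ref{t:all} then produce skew subfields with other Jacobians.

\subsection{The Jacobian of a skew field}\label{ss:31}

We recall the theory of divisorial correspondences. Let $U$ be a smooth irreducible variety and $\overline U$ a smooth projective compactification. The abelian variety $\Alb U=\Alb\overline U$ is universal, up to translations, for rational maps from $U$ to abelian varieties. All such maps are morphisms on $U$. Modulo pullbacks from the two factors, every line bundle on $\overline U\times\overline U$ is the pullback of the Poincar\'e bundle by means of a unique homomorphism
$$\lambda\colon\Alb U\to(\Alb U)^\vee.$$
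Every prime divisor in the complement of $U\times U$ is a pullback from one of the factors. Therefore the same statement holds for line bundles on $U\times U$. The homomorphism $\lambda$ is compatible with pullback along morphisms $U'\to U$, and in particular it does not change when $U$ is replaced by a nonempty open subset. We fix the sign of $\lambda$ so that, for a projective curve $\Gamma$, the bundle $\cO(\Delta)$ of the diagonal in $\Gamma\times\Gamma$ gives the canonical principal polarization of its Jacobian; cf.\ \cite[Section 6]{Mil}. We write $J(\Gamma)$ for the polarized Jacobian.

If $A$ is smooth and $U$ is a component of $\Rep_nA$ with $n\ge1$, let $J(U)$ be the pair $(\Alb U,\lambda)$, where $\lambda$ corresponds to the line bundle $\det\cD_A$ on $U\times U$. By Lemma \ref{l:split}, this pair is not affected by a finite localization of $A$ that leaves some point of $U$.

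\begin{lem}\label{l:std}
Let $A$ be as in \eqref{e:std}, and let $\Gamma_i$ be the projective model of $C_i$. Then
$$J(U)\cong J(\Gamma_1)\times\cdots\times J(\Gamma_r)$$
for every $n\ge1$ and every component $U$ of $\Rep_nA$.
\end{lem}

\begin{proof}
The scheme $\Rep_nA$ is the product of the representation schemes of the factors, and $\cD_A$ is the direct sum of the pullbacks of their bundles. So we may treat each factor separately. The components of $\Rep_nS$ are $\GL_n$-orbits, so their Albanese varieties are trivial.

Let $A=\cO(C)$, with projective model $\Gamma$, and let $U=\Rep_nA$. Diagonal representations give a map $\iota\colon C^n\to U$. Every representation degenerates to a conjugate of a diagonal one, so $U$ is connected. Being smooth, it is irreducible. The representations supported at $n$ distinct points form a dense open subset, so the conjugation map $\GL_n\times C^n\to U$ is dominant. Hence $\iota$ induces a surjection $J(\Gamma)^n\to\Alb U$. Permutations of $C^n$ are realized in the connected rational group $\GL_n$, so this surjection factors through the sum $J(\Gamma)^n\to J(\Gamma)$. Conversely, sending a representation to the sum of the points in its support gives a map $U\to J(\Gamma)$. Therefore $\Alb U=J(\Gamma)$, and $\iota$ induces the sum.

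The bimodule $\Omega_A$ is the ideal of the diagonal in $\cO(C\times C)$. For $p,q\in C$, the space $\Der_A(p,q)$ is thus the fiber of $\cO(\Delta)$ at $(p,q)$. Consequently,
$$(\iota\times\iota)^*\det\cD_A=\bigotimes_{i,j=1}^n\operatorname{pr}_{ij}^*\cO(\Delta),$$
where $\operatorname{pr}_{ij}(p,q)=(p_i,q_j)$. The right-hand side corresponds to the pullback of the canonical polarization along the sum. As the sum is surjective, $\lambda$ is the canonical polarization.
\end{proof}

\begin{lem}\label{l:ampl}
Let $A$ be smooth and $j\in\N$. For every component $\widetilde U$ of a representation scheme of $\opm_j(A)$ there is a component $U$ of a representation scheme of $A$ with $J(\widetilde U)\cong J(U)$.
\end{lem}

\begin{proof}
Every representation of $\opm_j(A)$ is conjugate to $\opm_j(Z)$ for some $n$ and some $Z\in\Rep_nA$, which is unique up to conjugation. Hence there is a component $U$ of $\Rep_nA$ such that $\GL_{jn}\times U\to\widetilde U$ is surjective with fibers isomorphic to $\GL_n$. Maps to abelian varieties are constant on these groups, so $Z\mapsto\opm_j(Z)$ induces an isomorphism $\Alb U\to\Alb\widetilde U$.

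Restrict derivations of $\opm_j(A)$ to $\opm_j(\kk)$. Over $U\times U$, this maps $\cD_{\opm_j(A)}$ to a trivial bundle. The map is onto, because all derivations of $\opm_j(\kk)$ are inner, and its kernel is $\cD_A$. Hence the two determinants agree on $U\times U$.
\end{proof}

\begin{prop}\label{p:indep}
Let $L$ be a skew subfield of a free skew field. Then the polarized product $J(\Gamma_1)\times\cdots\times J(\Gamma_r)$ is the same, up to isomorphism, for all standard charts of $L$.
\end{prop}

\begin{proof}
Let $A\to\opm_m(L)$ and $A'\to\opm_{m'}(L)$ be standard charts. Then $T=\opm_{mm'}(L)$ is a universal localization of both $\opm_{m'}(A)$ and $\opm_m(A')$. In particular, it is the direct limit of finite localizations of either algebra, and all of these are finitely presented. We can therefore choose, one after another, homomorphisms
$$A_0\to A_1\to A_2\to A_3$$
compatible with the maps to $T$, where $A_0,A_2$ are finite localizations of $\opm_{m'}(A)$ and $A_1,A_3$ are finite localizations of $\opm_m(A')$. Two homomorphisms from a finitely generated algebra that agree in a direct limit agree at a finite stage. Enlarging $A_2$ and $A_3$ when we choose them, we may thus assume that the composites $A_0\to A_2$ and $A_1\to A_3$ are the canonical localization maps.

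The finitely many generators of $A_3$ map to matrices over a free skew field of finite rank. By \eqref{e:point}, $\Rep_nA_3\neq\emptyset$ for some $n\ge1$. Choose a component $V_3$ of it, and let $V_i$ be the component of $\Rep_nA_i$ that receives $V_3$. We obtain morphisms
$$V_3\to V_2\to V_1\to V_0,$$
and, after pulling back to $V_3\times V_3$, maps of vector bundles
$$\cD_{A_3}\to\cD_{A_2}\to\cD_{A_1}\to\cD_{A_0}.$$
By Lemma \ref{l:split}, any two consecutive morphisms compose to an open immersion, and any two consecutive bundle maps compose to an isomorphism. In a chain of three maps where both consecutive composites are invertible, all three maps are invertible. Applying this to the Albanese varieties and to the bundles, we get $J(V_0)\cong J(V_1)$. Lemmas \ref{l:split}, \ref{l:ampl} and \ref{l:std} identify these two pairs with the products attached to $A$ and $A'$.
\end{proof}

\begin{defn}\label{d:jac}
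Let $L$ be a skew subfield of a free skew field with a standard chart \eqref{e:std}. {\bf The Jacobian of $L$} is the principally polarized abelian variety
$$\Jac L=J(\Gamma_1)\times\cdots\times J(\Gamma_r).$$
\end{defn}

Charts do not refer to the embedding into a free skew field, so $\Jac L$ depends only on the isomorphism class of $L$.

\subsection{Coproducts inside a free skew field}\label{ss:32}

In this subsection $D=\rx{\ulx}$. We show that only rational and elliptic factors can occur in a coproduct inside $D$. The first step rests on the observation in \cite[Section 5]{DV} that a curve inside $D$ imposes relations on eigenvalues. Here we use it in infinitesimal form.

For $t\in D$ and $1\le j\le g$ there are $u_i,v_i\in D$ such that
\begin{equation}\label{e:der}
\delta(t)=\sum_iu_i\,\delta(x_j)\,v_i
\end{equation}
for every derivation $\delta$ of $D$ that vanishes on the variables other than $x_j$.

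\begin{lem}\label{l:abel}
Let $\Gamma$ be a projective curve with $\kk(\Gamma)\subseteq D$. Let $\omega=a\,dt$ be a regular differential on $\Gamma$, where $a,t\in\kk(\Gamma)$, and let $u_i,v_i$ be as in \eqref{e:der}. Then $\sum_iv_iau_i=0$.
\end{lem}

\begin{proof}
Choose an affine open set $C\subset\Gamma$ with $a,t\in\cO(C)$. The form $\omega$ is the pullback of an invariant form on $J(\Gamma)$. The pullback of the latter to $\Rep_n\cO(C)$ is $\tr(Z(a)\,dZ(t))$. Indeed, both forms pull back to $\sum_l\omega(p_l)$ along the dominant map $\GL_n\times C^n\to\Rep_n\cO(C)$ from the proof of Lemma \ref{l:std}.

Suppose that $w=\sum_iv_iau_i\neq0$. Choose a finite localization $A$ of $\px{\ulx}$ at full matrices to which the map $\cO(C)\to D$ and the elements $u_i,v_i$ lift, such that \eqref{e:der} holds over $A$ and $w$ is invertible in $A$. For some $n$, $\Rep_nA$ is a nonempty open subset of $\opm_n(\kk)^g$. So the map $\Rep_nA\to\Rep_n\cO(C)\to J(\Gamma)$ is constant. Differentiating at $X\in\Rep_nA$ in the direction $H$ of the $j$th variable gives
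$$0=\tr\Big(a(X)\sum_iu_i(X)Hv_i(X)\Big)=\tr\big(w(X)H\big)$$
for all $H\in\opm_n(\kk)$. Thus $w(X)=0$, a contradiction.
\end{proof}

Next we place $D$ in a skew field of formal symbols. Products of this kind were used by Makar-Limanov \cite{ML} to solve equations in skew fields. Let $P$ be the commutative field of rational functions in the indeterminates
$$\xi_1,\ \xi_2,\qquad x_{j,\alpha},\qquad z_\alpha\qquad(1\le j\le g,\ \alpha\in\Z_{\ge0}^2).$$
It has commuting derivations $\partial_1,\partial_2$ given by $\partial_i\xi_l=\delta_{il}$, $\partial^\alpha x_{j,0}=x_{j,\alpha}$ and $\partial^\alpha z_0=z_\alpha$. Let $\F=P((\hbar))$ with the associative product
$$p\star q=\sum_{i\ge0}\frac{\hbar^i}{i!}\,(\partial_2^ip)(\partial_1^iq).$$
Orders in $\hbar$ add and leading coefficients multiply under $\star$. Since $\F$ is complete, it is a skew field. Integration by parts gives
$$(\partial_2^ip)(\partial_1^iq)\equiv(-1)^ip\,\partial_1^i\partial_2^iq\equiv(-1)^iq\,\partial_1^i\partial_2^ip\equiv(\partial_2^iq)(\partial_1^ip)$$
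modulo $\partial_1P+\partial_2P$, for $p,q\in P$. Hence
\begin{equation}\label{e:div}
\textit{all coefficients of a commutator in $\F$ lie in $\partial_1P+\partial_2P$.}
\end{equation}

\begin{lem}\label{l:symb}
The assignment $x_j\mapsto x_{j,0}$ extends to an embedding $D\to\F$.
\end{lem}

\begin{proof}
Write $X=(x_{1,0},\dots,x_{g,0})$, and suppose that $Q(X)$ is singular for a full matrix $Q$. Given $W\in P[[\hbar]]^g$, Taylor's formula defines a substitution $x_{j,\alpha}\mapsto x_{j,\alpha}+\hbar\,\partial^\alpha W_j$ that commutes with $\partial_1$ and $\partial_2$. It extends to an endomorphism of the skew field $\F$, so $Q(X+\hbar W)$ is singular.

Let $Y\in\F^g$ and let $\tau$ be a central indeterminate. By the above, $Q(X+\tau(Y-X))$ is singular for all $\tau\in\hbar^N\kk$ when $N$ is large. Diagonalize this matrix over the principal ideal domain $\F[\tau]$. A nonzero polynomial has finitely many central roots, so some diagonal entry is zero. Setting $\tau=1$ shows that $Q(Y)$ is singular for every $Y\in\F^g$.

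Let $E$ be the center of $\F$. It is infinite, and $[\F:E]=\infty$ because $\xi_2\star\xi_1-\xi_1\star\xi_2=\hbar$ and the characteristic is $0$. Cohn's specialization lemma \cite[Lemma 6.2.4]{Coh} states that, under these two conditions, every full matrix over the free $\F$-ring on $\ulx$ centralizing $E$ is invertible at some point of $\F^g$. Our $Q$ is full over this ring, since it is invertible at a point of $\opm_n(\kk)^g\subset\opm_n(\F)^g$. This is a contradiction. Thus all full matrices are invertible at $X$.
\end{proof}

\begin{prop}\label{p:genus}
If $\kk(\Gamma)$ embeds into a free skew field, then $\Gamma$ has genus at most $1$.
\end{prop}

\begin{proof}
Suppose that the genus is at least $2$, and view $\kk(\Gamma)\subseteq D\subseteq\F$. The order in $\hbar$ is a valuation on $\kk(\Gamma)$. If it were trivial, leading coefficients would embed $\kk(\Gamma)$ into the purely transcendental field $P$, which is impossible. So the valuation is centered at a point of $\Gamma$. Let $t$ be a local parameter there, and let $a\,dt$ be a nonzero regular differential vanishing at this point. After scaling,
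$$t=\hbar^mt_0+\cdots,\qquad a=\hbar^{em}t_0^e+\cdots,\qquad m,e\ge1,\quad t_0\neq0.$$

The skew field $D$ lies in $P_0((\hbar))$, where $P_0\subset P$ is generated by the $x_{j,\alpha}$. The substitution $x_{j,\alpha}\mapsto2^{\alpha_1}x_{j,\alpha}$, $\hbar\mapsto\hbar/2$ is an automorphism of $P_0((\hbar))$ that fixes $D$. It therefore multiplies $t_0$ by $2^m$, so $t_0\notin\kk$. Choose $j$ such that $F=t_0^{e+1}$ depends on some $x_{j,\alpha}$, and write $F_\alpha=\partial F/\partial x_{j,\alpha}$.

Let $\delta$ be the derivation of $P$ that sends $x_{j,\alpha}$ to $z_\alpha$ and kills the other indeterminates. It commutes with $\partial_1$ and $\partial_2$, so it acts coefficientwise as a derivation of $\F$. By \eqref{e:der} and Lemma \ref{l:abel},
$$a\star\delta(t)=\sum_i\big(a\star u_i\star z_0\star v_i-v_i\star a\star u_i\star z_0\big)$$
is a sum of commutators. Its coefficient at $\hbar^{(e+1)m}$ is $t_0^e\delta(t_0)=\frac1{e+1}\sum_\alpha F_\alpha z_\alpha$, which lies in $\partial_1P+\partial_2P$ by \eqref{e:div}. The Euler operator $\sum_\alpha(-\partial)^\alpha\circ\partial/\partial z_\alpha$ annihilates $\partial_1P+\partial_2P$. Hence
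\begin{equation}\label{e:euler}
\sum_\alpha(-\partial)^\alpha F_\alpha=0.
\end{equation}

We finish with the classical Legendre argument. Order $\Z_{\ge0}^2$ lexicographically, and let $\beta$ be the largest index with $F_\beta\neq0$. By \eqref{e:euler}, $\beta\neq0$. The variable $x_{j,2\beta}$ occurs in \eqref{e:euler} only through the term $\pm(\partial^2F/\partial x_{j,\beta}^2)\,x_{j,2\beta}$. Thus $\partial^2F/\partial x_{j,\beta}^2=0$, and $F$ is a polynomial of degree exactly one in $x_{j,\beta}$ over the field generated by the remaining indeterminates. Such a polynomial is not the $(e+1)$st power of a rational function, a contradiction.
\end{proof}

\begin{cor}\label{c:obstr}
Let $L$ be a skew subfield of a free skew field with a standard chart. If $\Jac L\cong J(\Gamma)$ for a curve $\Gamma$ of genus at least $2$, then $L$ is not a coproduct of function fields of curves.
\end{cor}

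\begin{proof}
Suppose it is. By Lemma \ref{l:coprod} and Proposition \ref{p:indep}, $J(\Gamma)$ is the polarized product of the Jacobians of the factors. By Proposition \ref{p:genus}, each of them has dimension at most $1$. So $J(\Gamma)$ is a polarized product of at least two elliptic curves, and its theta divisor is reducible. But the theta divisor of a Jacobian is an image of a power of the curve, and hence irreducible.
\end{proof}

\subsection{Invariants of the involution}\label{ss:33}

We can now answer \cite[Question 5.4(b)]{DV}.

\begin{thm}\label{t:inv}
Let $f\in\kk[x]$ be squarefree and nonconstant. Then $L_f\subset\rx{x,y}$ is finitely generated and $\Jac L_f\cong J(\Gamma_f)$. If $\deg f\ge5$, then $L_f$ is not a coproduct of function fields of curves.
\end{thm}

\begin{proof}
The first two claims follow from Proposition \ref{p:chart} and Lemma \ref{l:coprod}. The genus of $\Gamma_f$ is $\lfloor(\deg f-1)/2\rfloor$, so the last claim follows from Corollary \ref{c:obstr}.
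\end{proof}

\begin{cor}\label{c:torelli}
If $L_{f_1}\cong L_{f_2}$, then $\Gamma_{f_1}\cong\Gamma_{f_2}$. In particular, non-isomorphic hyperelliptic curves give involutions that are not conjugate in the automorphism group of $\rx{x,y}$.
\end{cor}

\begin{proof}
Combine Theorem \ref{t:inv} with Torelli's theorem \cite[Section 12]{Mil}.
\end{proof}

\begin{rem}\label{r:field}
The last claim of Theorem \ref{t:inv} holds over every field $\kk$ of characteristic $0$. The involution is defined as before. The center of $D=\rx{x,y}$ is $\kk$, so $D\otimes\overline\kk$ is simple and embeds into the free skew field over $\overline\kk$. It is then a union of domains that are finite-dimensional over $D$. Hence it is a skew field, and equals the free skew field over $\overline\kk$. Its skew field of invariants is $L_f\otimes\overline\kk$.

Suppose that $L_f$ is a coproduct of fields $\kk(C_i)$. Proposition \ref{p:chart} and Lemma \ref{l:coprod} do not use that $\kk$ is algebraically closed, so $L_f$ is a universal localization of a finite coproduct of the $\cO(C_i)$. The algebras $\kk(C_i)\otimes\overline\kk\subseteq D\otimes\overline\kk$ are fields. Extending scalars thus gives a standard chart of $L_f\otimes\overline\kk$ whose curves have genus at most $1$, by Proposition \ref{p:genus}. This is the situation excluded in the proof of Corollary \ref{c:obstr}.
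\end{rem}

\subsection{Arbitrary curves}\label{ss:34}

To go beyond hyperelliptic curves we use a theorem of Krause and \v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem 6.1]{KS}: if $A$ is hereditary and $A\to T$ is a ring epimorphism with $\Tor_1^A(T,T)=0$, then $A\to T$ is a universal localization.

\begin{thm}\label{t:all}
For every projective curve $\Gamma$ there is a finitely generated skew subfield $L_\Gamma$ of $\rx{x,y}$ with $\Jac L_\Gamma\cong J(\Gamma)$. Non-isomorphic curves give non-isomorphic skew fields. If $\Gamma$ has genus at least $2$, then $L_\Gamma$ is not a coproduct of function fields of curves.
\end{thm}

\begin{proof}
Choose a nonconstant $t\in K=\kk(\Gamma)$. Let $m=[K:\kk(t)]$, and let $\phi\colon K\to\opm_m(\kk(t))$ be the regular representation. Let $D$ be the free skew field on $t$ and the $m^2$ entries of a matrix $U=(u_{ij})$. It embeds into $\rx{x,y}$, which contains free skew fields of arbitrarily large rank, for instance as invariants of linear groups \cite{DV}. The matrix $U$ is invertible in $M=\opm_m(D)$. Let $L_\Gamma\subseteq D$ be the skew subfield generated by the entries of the matrices $U\phi(a)U^{-1}$ for $a\in K$. For an affine open set $C\subset\Gamma$ we obtain a homomorphism
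$$A=\cO(C)*\opm_m(\kk)\to T=\opm_m(L_\Gamma),$$
given by $a\mapsto U\phi(a)U^{-1}$ on the first factor and by the inclusion on the second. We claim that this is a chart. The theorem then follows from Lemma \ref{l:coprod}, Torelli's theorem and Corollary \ref{c:obstr}.

The image of $A$ is $\opm_m(R)$ for a subalgebra $R$ that generates $L_\Gamma$ as a skew field. Hence $A\to T$ is an epimorphism. Furthermore, $\Tor_1^A(T,T)$ is the kernel of
$$T\otimes_A\Omega_A\otimes_AT\to T\otimes T.$$
Since $\Omega_A$ is a direct summand of a free bimodule, $T\otimes_A\Omega_A\otimes_AT$ embeds into $M\otimes_A\Omega_A\otimes_AM$. So it suffices to show that the latter maps injectively to $M\otimes M$.

We have $M\otimes_A\Omega_A\otimes_AM=N_1\oplus N_2$, where $N_1$ and $N_2$ are induced from $\Omega_{\cO(C)}$ and $\Omega_{\opm_m(\kk)}$. Each $N_i$ maps injectively into $\Omega_M\subset M\otimes M$. Indeed, the kernels are $\Tor_1^{\cO(C)}(M,M)$ and $\Tor_1^{\opm_m(\kk)}(M,M)$. The first vanishes because $M$ is a vector space over $K$, and the second because $\opm_m(\kk)$ is semisimple. It remains to see that the two images meet trivially.

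The algebra $M$ is a universal localization of
$$\opm_m(\px{t,u_{ij}})=\opm_m(\kk[t])*\kk[U].$$
Therefore there is a derivation $\delta\colon M\to M\otimes M$ that vanishes on $\opm_m(\kk(t))$ and satisfies $\delta(U)=-1\otimes U$. For $b=U\phi(a)U^{-1}$ it gives $\delta(b)=b\otimes1-1\otimes b$. The bimodule map $\Omega_M\to M\otimes M$ that sends $c\otimes1-1\otimes c$ to $\delta(c)$ is thus the inclusion on the image of $N_1$, and zero on the image of $N_2$. So the images meet trivially, and $\Tor_1^A(T,T)=0$. As $A$ is hereditary, $A\to T$ is a universal localization.
\end{proof}

\begin{exa}\label{ex:pol}
Let $f=x^6-1$. The maps $(x,z)\mapsto(x^2,z)$ and $(x,z)\mapsto(x^{-2},zx^{-3})$ send $\Gamma_f$ onto two elliptic curves, and $J(\Gamma_f)$ is isogenous to their product. The isogeny class of $\Jac L_f$ is therefore consistent with $L_f$ being a coproduct with two elliptic factors. It is the polarization, which comes from the off-diagonal blocks in \eqref{e:tri}, that rules this out.
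\end{exa}

Note that in all our examples a matrix algebra over the skew field is a localization of a coproduct of a curve with a semisimple algebra. We do not know whether every finitely generated skew subfield of a free skew field has a chart of a similar kind.

\begin{thebibliography}{KPPV20}

\bibitem[Ami66]{Ami}
S. A. Amitsur:
{\it Rational identities and applications to algebra and geometry},
J. Algebra 3 (1966) 304--359.

\bibitem[CG72]{CG}
C. H. Clemens, P. A. Griffiths:
{\it The intermediate Jacobian of the cubic threefold},
Ann. of Math. 95 (1972) 281--356.

\bibitem[Coh95]{Coh}
P. M. Cohn:
{\it Skew fields. Theory of general division rings},
Encyclopedia of Mathematics and its Applications 57, Cambridge University Press, Cambridge, 1995.

\bibitem[CQ95]{CQ}
J. Cuntz, D. Quillen:
{\it Algebra extensions and nonsingularity},
J. Amer. Math. Soc. 8 (1995) 251--289.

\bibitem[DV+]{DV}
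H. Derksen, J. Vol\v{c}i\v{c}:
{\it Invariants of finite groups acting on (free) skew fields},
preprint \texttt{arXiv:2512.03223}.

\bibitem[K-VV12]{KVV}
D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov:
{\it Noncommutative rational functions, their difference-differential calculus and realizations},
Multidimens. Syst. Signal Process. 23 (2012) 49--77.

\bibitem[KPPV20]{KPPV}
I. Klep, J. E. Pascoe, G. Podlogar, J. Vol\v{c}i\v{c}:
{\it Noncommutative rational functions invariant under the action of a finite solvable group},
J. Math. Anal. Appl. 490 (2020) 124341.

\bibitem[KR00]{KR}
M. Kontsevich, A. L. Rosenberg:
{\it Noncommutative smooth spaces}, in
{\it The Gelfand Mathematical Seminars, 1996--1999}, 85--108, Birkh\"auser, Boston, 2000.

\bibitem[K\v{S}10]{KS}
H. Krause, J. \v{S}\v{t}ov\'\i\v{c}ek:
{\it The telescope conjecture for hereditary rings via Ext-orthogonal pairs},
Adv. Math. 225 (2010) 2341--2364.

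\bibitem[M-L85]{ML}
L. Makar-Limanov:
{\it Algebraically closed skew fields},
J. Algebra 93 (1985) 117--135.

\bibitem[Mil86]{Mil}
J. S. Milne:
{\it Jacobian varieties}, in
{\it Arithmetic geometry}, 167--212, Springer, New York, 1986.

\bibitem[Sch85]{Sch}
A. H. Schofield:
{\it Representations of rings over skew fields},
London Math. Soc. Lecture Note Series 92, Cambridge University Press, Cambridge, 1985.

\bibitem[Usn+]{Usn}
A. Usnich:
{\it The action of the Cremona group on the non-commutative ring},
preprint \texttt{arXiv:0710.4561}.

\bibitem[Vol17]{Vol}
J. Vol\v{c}i\v{c}:
{\it On domains of noncommutative rational functions},
Linear Algebra Appl. 516 (2017) 69--81.

\end{thebibliography}
\end{document}
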